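# Synchronizing a finite code takes $n\log_2 n$ letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest reset threshold of an $n$-state decoder of a finite maximal prefix (Huffman) code, up to a polylogarithmic additive term. It is
$$\max_{r\ge1}\,(r-1)(n-2^r)+O(\log^9 n)\;=\;n\log_2 n-n\log_2\log_2 n+O(n).$$
The previous bounds were $2n-O(1)$ and $O(n\log^3 n)$. Our upper bound holds for all finite maximal codes, prefix or not. We also prove a quadratic bound in the maximum codeword length for all finite maximal codes, an equally precise formula for shortest uncompletable words, and the optimal bound $O(n\log n)$ for non-maximal prefix codes.

## 1. Introduction

Let $\Sigma$ be an alphabet with $d\ge2$ letters, and let $X\subset\Sigma^+$ be a finite nonempty *code*, that is, a uniquely decipherable set. The *prefix automaton* of $X$ has as states the set $Q$ of proper prefixes of codewords. It has an edge $q\xrightarrow{a}qa$ if $qa\in Q$, and an edge $q\xrightarrow{a}\varepsilon$ if $qa\in X$. Put
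$$n=|Q|,\qquad k=\max_{x\in X}|x|.$$
We say that $X$ has $n$ *states* and *height* $k$.

Let $A_w(p,q)$ count the paths from $p$ to $q$ labelled $w$. The code is *synchronizing* if some matrix $A_w$ has rank one. Its *reset threshold* $\operatorname{rt}(X)$ is the least length of such a word $w$. For a maximal prefix code the prefix automaton is the usual literal decoder, and the words of rank one are its reset words.

A word is *uncompletable* if it is not a factor of any word of $X^*$. If such words exist, $X$ is *incomplete*, and $\operatorname{unc}(X)$ denotes their least length.

Logarithms are binary unless a base is shown. In asymptotic statements $n\ge2$, and implied constants are absolute unless $d$ is declared fixed.

### Previous results

- **Maximal prefix codes, in terms of $n$.** Biskup and Plandowski [4] constructed binary decoders with reset threshold $2n-5$ for even $n$ and $2n-7$ for odd $n$, and conjectured that the worst case is linear. Berlinkov and Szykuła [2] proved the upper bound $O(n\log^3 n)$. These are the bounds recorded in Volkov's list [12, item B4].
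- **Maximal prefix codes, in terms of $k$.** Chadha [7] proved $\operatorname{rt}(X)\le(k-1)(4k-5)$ and showed that a binary family has threshold $2(k-1)^2-1$.
- **Arbitrary maximal codes.** Carpi's theorem on unambiguous automata [5] gives $O(n^3)$. Carpi and D'Alessandro [6] obtained a bound quadratic in $k$, conditionally on Restivo's conjecture for arbitrary finite sets. That conjecture was later refuted by Mika and Szykuła (see [9]).
- **Incomplete codes.** Chandelkar and Chadha [8] proved $\operatorname{unc}(X)\le4k^2-3k$, which is $O(n^2)$. For non-maximal prefix codes, Berlinkov, Ferens, Ryzhikov and Szykuła [1] proved $\operatorname{rt}(X)=O(n\log^3 n)$.

### New results

With $r$ ranging over the positive integers, define
$$F(n)=\max_r\,(r-1)(n-2^r),\qquad F^+(n)=\max_r\,r(n-2^r).$$
Both functions equal $n\log n-n\log\log n+O(n)$; see Section 7.

**Theorem 1.** *Every synchronizing finite maximal code with $n$ states, over any alphabet, satisfies*
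$$\operatorname{rt}(X)\le F(n)+O(\log^9 n).$$
*For every $n\ge6$, some synchronizing binary maximal prefix code with $n$ states has $\operatorname{rt}(X)\ge F(n)$.*

In particular, no linear bound holds. Our examples have threshold greater than $2n-5$ for every $n\ge27$.

**Theorem 2.** *Every synchronizing finite maximal code satisfies*
$$\operatorname{rt}(X)\le2k\log_d n+O(\log^9 n)\qquad\text{and}\qquad\operatorname{rt}(X)\le(k-1)(4k-3).$$
*For fixed $d$, large $n$ and $\log^8 n\le k\le n$, the largest threshold among such codes with at most $n$ states and height at most $k$ is $\Theta(k\log n)$.*

The second inequality makes the quadratic bound of [6] unconditional.

**Theorem 3.** *Every finite incomplete code with $n$ states satisfies $\operatorname{unc}(X)\le F^+(n)+O(\log^9 n)$. For every $n\ge6$, some incomplete binary prefix code with $n$ states has $\operatorname{unc}(X)\ge F^+(n)$.*

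**Theorem 4.** *Every synchronizing finite prefix code, maximal or not, satisfies $\operatorname{rt}(X)=O(n\log n)$.*

### Method

For the lower bounds, we truncate an infinite maximal bifix code. The result keeps $r$ parsings apart until a very long codeword occurs, and each occurrence disturbs only one of them. In the binary case it has only about $2^r+k$ states.

For the upper bounds, we start from a short word of logarithmic rank, as in [2]. We first reduce the rank as far as short words allow, at polylogarithmic cost. Short words then act as a transitive permutation group on the remaining states. This lets us spend only one long word per remaining unit of rank. A determinant argument bounds the length of each long word by the size of two branches of the tree. Finally, rank $r$ is needed only when about $2^r$ states lie near the root, and two branches miss almost all of those states.

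## 2. Preliminaries

The prefix automaton is strongly connected. Every edge either enters $\varepsilon$ or goes one step down the prefix tree. Closed paths at $\varepsilon$ correspond bijectively to sequences of codewords, and every path extends to such a closed path. Hence every $A_w$ is a $0$–$1$ matrix, and $A_w=0$ exactly when $w$ is uncompletable. By Schützenberger's theorem [3, Theorem 2.5.16], a finite code is maximal if and only if it has no uncompletable word.

Our definition of synchronization agrees with the classical one. A *synchronizing pair* is a pair $x,y\in X^*$ such that $vxyv'\in X^*$ implies $vx,yv'\in X^*$. Equivalently, every path labelled $xy$ is at $\varepsilon$ after reading $x$. In that case $A_{xy}$ has rank one. Conversely, a word of rank one extends, by at most $k-1$ letters on each side, to a word $x\in X^*$. Then $A_x(p,q)=A_x(p,\varepsilon)A_x(\varepsilon,q)$, so $(x,x)$ is a synchronizing pair. Thus Theorem 2 gives a synchronizing pair of total length less than $8k^2$.

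We use two further known results. The second is needed only for Theorem 4.

**Fact A** (Kiefer and Mascle [9, Theorem 1]). *Suppose that a finite set of nonnegative integer $r\times r$ matrices has joint spectral radius at most one. Then some product of at most $r^5$ of them has minimum rank among all products.*

The hypothesis holds whenever all products are $0$–$1$ matrices.

**Fact B** ([1, Theorem 3.18]). *A finite prefix code with $n$ states and at least two codewords has a word of length $O(n)$ whose rank is nonzero and $O(\log n)$.*

For a vector or matrix, $\|\cdot\|$ denotes the sum of the absolute values of its entries. We write $\mathbf 1$ for the all-ones column and $J=\mathbf 1\mathbf 1^{\mathsf T}$.

## 3. The lower bounds

Fix distinct letters $a,b$ and integers $k>r\ge2$. Put $\Sigma'=\Sigma\setminus\{a\}$. The set
$$Q=\bigl(\Sigma^{<r}\setminus\{a^{r-1}\}\bigr)\ \cup\ \{ca^j: c\in\Sigma',\ r-1\le j\le k-2\}$$
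is prefix-closed. Hence $X_{r,k}=Q\Sigma\setminus Q$ is a maximal prefix code with state set $Q$. It has height $k$, and
$$n=\frac{d^r-1}{d-1}-1+(d-1)(k-r).\tag{1}$$
Its words are of four types:

1. the word $a^{r-1}$;
2. the words of length $r$ that neither begin nor end with $a^{r-1}$;
3. the words $ca^jc'$ with $c,c'\in\Sigma'$ and $r-1\le j\le k-2$;
4. the words $ca^{k-1}$ with $c\in\Sigma'$.

Let $Y_{r,k}$ consist of the words of types 1–3. It has the same state set $Q$, because appending $b$'s to any state produces a codeword ending in $b$. It is not maximal, so it is incomplete. (For $d=2$, the boundary case $k=r$ of $X_{r,k}$ is the extremal code in [7].)

**Proposition 5.** *The code $X_{r,k}$ is synchronizing, and*
$$\operatorname{rt}(X_{r,k})\ge(r-1)k-1,\qquad\operatorname{unc}(Y_{r,k})\ge rk-1.$$

*Proof.* Write $X=X_{r,k}$ and $Y=Y_{r,k}$.

*Synchronization.* Let $z$ have minimum rank $\delta$ in the decoder of $X$. Put $S=Q\cdot z$, and let $K$ be the preimage under $z$ of one point of $S$. For every word $v$, minimality implies that $vz$ permutes $S$. So exactly one $q\in S$ satisfies $q\cdot v\in K$.

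Suppose $c$ is a letter and $c^m\in X$. Reading $c^k$ sends every state into the cycle $Z=\{\varepsilon,c,\dots,c^{m-1}\}$. Summing over $v=c^k,\dots,c^{k+m-1}$ gives $m=\delta\,|K\cap Z|$. Both $a^{r-1}$ and $b^r$ are codewords, so $\delta$ divides both $r-1$ and $r$. Hence $\delta=1$.

*The set $Y$ is a suffix code.* No word of type 2 or 3 ends with $a^{r-1}$. A proper suffix of length at least $r$ of a word of type 3 begins with $a^{r-1}$, and no word of type 2 or 3 does. So no word of $Y$ is a proper suffix of another.

*The length bounds.* Fix a word $w$, and let $w_t$ be its prefix of length $t$. For $0\le i<r$, let *run $i$* be the run of the decoder of $X$ on $w$ from the state $b^i$. Call it *clean at time $t$* if it has completed no word of type 4 while reading $w_t$.

We claim that two runs that are clean at time $t$ are in different states at that time. Otherwise $b^iw_t=yq$ and $b^jw_t=y'q$, with $i<j$ and $y,y'\in Y^*$. Then $y'=b^{j-i}y$. Since $Y$ is a suffix code, cancelling codewords from the right gives $b^{j-i}\in Y^*$. This is impossible, because $0<j-i<r$ and the only power of $b$ in $Y$ is $b^r$.

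A run stops being clean at time $t$ only if $b^{r-1}w_t$ ends with some $ca^{k-1}$, where $c\in\Sigma'$, and the run was in state $ca^{k-2}$ at time $t-1$. By the claim, at most one run stops being clean at any given time.

Distinct occurrences of words of type 4 in $b^{r-1}w$ are disjoint. All their letters lie in $w$, except possibly the first letter of the first occurrence. So if $m$ runs stop being clean, then $|w|\ge mk-1$.

If $w$ resets $X$, at most one run is clean at the end, by the claim. If $w$ is uncompletable for $Y$, no run is clean at the end, since a clean run makes $b^iw$ a prefix of a word of $Y^*$. This gives both bounds. ∎

**The lower bounds in Theorems 1–3.** Let $d=2$ and $n\ge6$. The maxima defining $F(n)$ and $F^+(n)$ are attained at values $r\ge2$ with $2^r<n$. For such an $r$ take $k=n-2^r+r+2$. By (1), both codes have exactly $n$ states, and Proposition 5 gives the lower bounds in Theorems 1 and 3. The choice $r=4$ already gives $\operatorname{rt}\ge3n-31$, which exceeds $2n-5$ for $n\ge27$.

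For Theorem 2, take $r=\lfloor\log_d(n/2)\rfloor$ and $k'=\min\{k,\lfloor n/(2d)\rfloor\}$. For large $n$ we have $k'>r\ge2$. The code $X_{r,k'}$ has at most $n$ states and threshold $\Omega(k\log n)$.

## 4. Detection within two branches

Let $\ell(X)$ be the largest size of a set $\operatorname{Pref}(p)\cup\operatorname{Pref}(q)$ with $p,q\in Q$. Here $\operatorname{Pref}(p)$ is the set of all prefixes of $p$, including $\varepsilon$ and $p$. Clearly $\ell(X)\le\min\{n,2k-1\}$.

The next lemma is a counterpart of the short-detection theorem of [7], and we borrow its position-indexed variables. The dependence on $\ell(X)$ is what makes Theorem 1 sharp.

**Lemma 6.** *Let $X$ be a finite code, and let $f(w)=\lambda A_w\nu$ for a rational row $\lambda$ and a rational column $\nu$. If $f(w)=0$ whenever $|w|<\ell(X)$, then $f$ is identically zero.*

*Proof.* Suppose $f\ne0$, and let $t$ be the least length of a word with $f(w)\ne0$. We show that $t+1\le\ell(X)$. We may assume $t\ge1$.

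Take commuting indeterminates $x_{a,i}$ for $a\in\Sigma$ and $i\in\mathbb Z/t$. Let $V_a$ be the $t\times t$ matrix with $V_a(i,i+1)=x_{a,i}$ and all other entries zero. Extend $V$ multiplicatively to words. For $w=a_1\cdots a_t$, the matrix $V_w$ is diagonal, with $(i,i)$ entry
$$x_{a_1,i}\,x_{a_2,i+1}\cdots x_{a_t,i+t-1}.$$
For fixed $i$, distinct words give distinct monomials. So $\sum_{|w|=t}f(w)V_w$ has nonzero determinant.

Put $N=\sum_aA_a\otimes V_a$. Over formal power series in $z$, the Schur complement formula gives
$$\det\begin{pmatrix}I-zN&\nu\otimes I_t\\-\lambda\otimes I_t&0\end{pmatrix}=\det(I-zN)\,\det\Bigl(\sum_wf(w)z^{|w|}V_w\Bigr).$$
On the right, the coefficient of $z^{t^2}$ is nonzero. So some term in the permutation expansion of the left side has degree at least $t^2$ in $z$.

Index the matrix on the left by $(Q\cup\{*\})\times\mathbb Z/t$, and let $\sigma$ be the permutation giving that term. For $p,q\in Q\cup\{*\}$, let $C(p,q)$ count the $i$ with $\sigma(p,i)\in\{q\}\times\mathbb Z/t$. All row and column sums of $C$ equal $t$. By König's theorem, $C$ is a sum of $t$ permutation matrices.

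The variable $z$ occurs in block $(p,q)$ only if the automaton has an edge from $p$ to $q$. So the entries of $C$ at such pairs sum to at least $t^2$. Hence one of the $t$ permutations, say $\tau$, has at least $t$ states $p$ for which $p\to\tau(p)$ is an edge.

The permutation $\tau$ uses only nonzero blocks. Therefore $\tau(*)\ne*$, and every state is fixed, sent to $*$, or moved along an edge. The edges $p\to\tau(p)$ thus form one simple path, possibly a single vertex, together with some cycles. The path comes from the cycle of $\tau$ through $*$. The path and the cycles are vertex-disjoint, and together they contain at least $t+1$ states.

Every cycle of the automaton passes through $\varepsilon$. So either there is no cycle, or there is one cycle and the path avoids $\varepsilon$. In both cases, deleting the edge that enters $\varepsilon$, if there is one, leaves at most two paths that descend the tree. Hence $t+1\le\ell(X)$. ∎

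## 5. Semigroups with a transitive set of permutations

Let $\mathcal T$ be a set of $s\times s$ zero–one matrices that is closed under ordinary matrix multiplication. Let $\Gamma\subseteq\mathcal T$ be a *transitive set*: a set of permutation matrices containing, for all $p,q$, a matrix $G_{pq}$ with $(p,q)$ entry $1$.

Call $\Delta\subseteq\mathcal T$ a *test set* if, for every rational row $x$ and column $y$, the function $T\mapsto xTy$ vanishes on $\mathcal T$ whenever it vanishes on $\Delta$. A *block on $T$* is a product $GT$ or $TG$, where $G$ is a product of at most $3s^2$ members of $\Gamma$.

**Proposition 7.**

1. *Every $T\in\mathcal T$ has $\|T\|\le s$, with equality if $0\notin\mathcal T$.*
2. *If $T\in\mathcal T$ and $\|T\|<s$, then some product of at most $s$ blocks on $T$ is zero.*
3. *Suppose that $0\notin\mathcal T$, that $\mathcal T$ contains a matrix of rank one, and that $\Delta$ is a test set. Then some product of at most $s-1$ blocks on members of $\Delta$ has rank one.*

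The empty product is $I$. For a cyclic group $\Gamma$, the inequality in part 1 and the argument of part 2 appear in [8]. Part 3 develops the averaging method of [10, 11]. Exact averaging over the group might require long products, so we combine approximate averaging with integrality.

*Proof.* The group $\mathcal G$ generated by $\Gamma$ lies in $\mathcal T$. It is transitive, so its average is $J/s$.

*Part 1.* For every $m\ge1$, the matrix $(TJ/s)^m$ is an average of members of $\mathcal T$. Its entry sum is $s(\|T\|/s)^m$. This number is at most $s^2$, and it is at least $1$ if $0\notin\mathcal T$. Letting $m\to\infty$ proves part 1.

*A mixing estimate.* Put $M_0=s^{-2}\sum_{p,q}G_{pq}$ and $M=M_0^{2s^2}$. Thus $M$ is an average of products of $2s^2$ members of $\Gamma$. The matrix $M_0-J/s^2$ is nonnegative, with column sums $1-1/s$. So $\|M_0y\|\le(1-1/s)\|y\|$ whenever $\mathbf 1^{\mathsf T}y=0$. It follows that
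$$\mathbf 1^{\mathsf T}y=0,\quad\|y\|\le2s\quad\Longrightarrow\quad\|My\|\le2s\,e^{-2s}<1/s.\tag{2}$$

*Part 2.* Let $0\ne P\in\mathcal T$. Applying (2) to $y=T\mathbf 1-(\|T\|/s)\mathbf 1$ gives
$$\|PMT\|=\frac{\|P\|\,\|T\|}{s}+\mathbf 1^{\mathsf T}PMy<\frac{\|P\|(s-1)}s+\frac{\|P\|}s=\|P\|.$$
So some block $GT$ satisfies $\|PGT\|<\|P\|$. Starting from $P=I$, we reach zero in at most $s$ steps.

*Part 3.* We first prove the following claim.

> Let $\xi$ be a zero–one row. If $\|\xi T\|\ne\|\xi\|$ for some $T\in\mathcal T$, then $\|\xi GT'\|>\|\xi\|$ for some block $GT'$ with $T'\in\Delta$.

By part 1,
$$\|\xi T\|-\|\xi\|=\Bigl(\xi-\frac{\|\xi\|}{s}\mathbf 1^{\mathsf T}\Bigr)T\,\mathbf 1\qquad(T\in\mathcal T).$$
So we may assume $T\in\Delta$. Put $y=T\mathbf 1-\mathbf 1$. This integer vector satisfies the hypotheses of (2), and $\xi y\ne0$.

Let $W$ be the linear span of $\xi\mathcal G$. Consider the span of the rows $\xi H$, where $H$ is a product of at most $j$ members of $\Gamma$. It grows strictly with $j$ until it equals $W$. Hence $W$ has a basis $\xi H_1,\dots,\xi H_m$, where $m\le s$ and each $H_i$ is a product of fewer than $s$ members of $\Gamma$.

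For every $G\in\mathcal G$ we have $WG=W\ni\xi$. So at least one of the integers $\xi H_iGy$ is nonzero. Suppose that all these integers were nonpositive for every product $G$ of $2s^2$ members of $\Gamma$. Then $\sum_i\xi H_iGy\le-1$ for each such $G$, and averaging gives
$$\sum_{i=1}^m\xi H_iMy\le-1.$$
But each $\xi H_i$ is a zero–one row, so by (2) each term has absolute value less than $1/s$. This is a contradiction.

Thus $\xi H_iGy>0$ for some $i$ and some such $G$. This says that $\|\xi H_iGT\|>\|\xi\|$. The product $H_iG$ has at most $3s^2$ factors, which proves the claim.

Now fix a rank-one member $T_0=\eta_0\xi_0$ of $\mathcal T$, where $\eta_0$ is a zero–one column and $\xi_0$ is a zero–one row. By part 1, $\|\eta_0\|\,\|\xi_0\|=s$.

Start with $P=I$. As long as the claim applies to the first row of $P$, multiply $P$ on the right by a block that increases the sum of that row. The process stops at a matrix $P\in\mathcal T$ whose first row $\xi$ satisfies $\|\xi T_0\|=\|\xi\|>0$. The row $\xi T_0=(\xi\eta_0)\xi_0$ is a nonzero row of the zero–one matrix $PT_0$, so it equals $\xi_0$. Hence $\|\xi\|=\|\xi_0\|$, and we used at most $\|\xi_0\|-1$ blocks.

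The transposed argument gives a product $P'$ of at most $\|\eta_0\|-1$ blocks whose first column $\eta$ has $\|\eta\|=\|\eta_0\|$. Entrywise $P'P\ge\eta\xi$, and both sides have entry sum $s$. Therefore $P'P=\eta\xi$, which has rank one. The number of blocks is at most $\|\xi_0\|+\|\eta_0\|-2\le s-1$. ∎

## 6. From matrices to words

In this section $\mathcal L$ is a submonoid of $\Sigma^*$, and $w\mapsto A_w$ is any morphism from $\mathcal L$ to a monoid of square zero–one matrices. We take $\mathcal L=\Sigma^*$ everywhere except in Section 9.

The following lemma is the standard localization at an idempotent; compare [3, Chapter 9].

**Lemma 8.** *Let $U\in\mathcal L$ satisfy $\operatorname{rank}A_U=\operatorname{rank}A_U^2=s\ge1$. Let $E$ be the idempotent positive power of $A_U$, and put $S=\{p:E(p,p)=1\}$. Let $\alpha$ consist of the rows of $E$ indexed by $S$, and $\beta$ of the columns indexed by $S$. Then $|S|=s$, $\alpha\beta=I$ and $\beta\alpha=E$. The matrices $T_w=\alpha A_{wU}\beta$, for $w\in\mathcal L$, have the following properties.*

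1. *They are zero–one matrices, and $T_vT_w=T_{vUw}$.*
2. *$\operatorname{rank}A_{Uw_1U\cdots w_mU}=\operatorname{rank}(T_{w_1}\cdots T_{w_m})$ for every $m\ge0$.*
3. *$T_\varepsilon$ is invertible, and every invertible $T_w$ is a permutation matrix.*
4. *$T_w\ge(A_w)_{S,S}\,T_\varepsilon$ entrywise.*

*Proof.* All positive powers of $A_U$ have the same image and kernel. So $E$ has rank $s$, and $EA_U=A_UE=A_U$. In particular, $|S|=\operatorname{tr}E=s$.

For distinct $p,q\in S$ we have $E(p,q)=E^2(p,q)\ge2E(p,q)$. Hence $E_{S,S}=I$, which gives $\alpha\beta=I$. The rows of $\alpha$ are then a basis of the row space of $E$, so $E=\beta'\alpha$ for some $\beta'$. Comparing the columns in $S$ gives $\beta'=\beta$.

The matrix $T_w$ is a submatrix of the zero–one matrix $EA_{wU}E$. Also $T_vT_w=\alpha A_{vU}EA_{wU}\beta=T_{vUw}$. This proves property 1.

If $E=A_U^j$, then $T_\varepsilon^j=I$. An invertible member of a finite matrix semigroup has finite order, so its inverse is one of its powers. A nonnegative integer matrix with a nonnegative integer inverse is a permutation matrix. This proves property 3.

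Property 2 follows from property 1 and the identity $A_{UwU}=\beta T_\varepsilon T_w\alpha$. Finally, $T_w=(\alpha A_w\beta)T_\varepsilon$ and $\alpha A_w\beta\ge(A_w)_{S,S}$, which gives property 4. ∎

**Proposition 9.** *Suppose that a nonempty word $u\in\mathcal L$ and integers $r,\ell\ge1$ satisfy the following conditions.*

- **(H1)** *$A_u$ has at most $r$ nonzero columns.*
- **(H2)** *If row $p$ and column $q$ of $A_u$ are nonzero, then $A_g(p,q)=1$ for some $g\in\mathcal L$ with $|g|\le2|u|$.*
- **(H3)** *A function $w\mapsto\lambda A_w\nu$ on $\mathcal L$ that vanishes for $|w|<\ell$ vanishes identically.*

*Then:*

**(a)** *If no $A_w$ is zero and some $A_w$ has rank one, there is a word of rank one and length at most $(r-1)\ell+O(r^8|u|)$.*

**(b)** *If $\mathcal L=\Sigma^*$ and some $A_w$ is zero, there is such a word of length at most $r\ell+O(r^8|u|)$.*

*Proof.* If $A_u=0$, we are in case (b) and are done. Otherwise let $R$ index the nonzero columns of $A_u$.

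Call $g\in\mathcal L$ *short* if $|g|\le2|u|$, and put $B_g=(A_{gu})_{R,R}$ for short $g$. All nonzero columns of $A_{gu}$ lie in $R$. Hence
$$B_{g_1}\cdots B_{g_m}=(A_{g_1u\cdots g_mu})_{R,R},$$
which is a zero–one matrix. Let $s\le r$ be the minimum rank of these products. By Fact A, it is attained by a product $B_{g_1}\cdots B_{g_m}$ with $m\le r^5$. Put
$$U=u\,g_1u\cdots g_mu,\qquad\text{so that}\quad|U|\le4r^5|u|.$$

The columns of $A_U$ in $R$ form the matrix $(A_u)_{\cdot,R}B_{g_1}\cdots B_{g_m}$, and its other columns vanish. So $\operatorname{rank}A_U\le s$. For short $g$, the submatrix $(A_{UgU})_{R,R}$ is a product of matrices $B_{g'}$ with $g'$ short, so it has rank at least $s$. Therefore
$$\operatorname{rank}A_U=\operatorname{rank}A_{UgU}=s\qquad\text{for every short }g.\tag{3}$$

If $s=0$, the word $U$ proves (b). Otherwise (3) with $g=\varepsilon$ shows that Lemma 8 applies to $U$. Put
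$$\mathcal T=\{T_w:w\in\mathcal L\},\qquad\Gamma=\{T_g:g\text{ short}\}.$$
By (3) and Lemma 8, every member of $\Gamma$ is a permutation matrix.

We check that $\Gamma$ is a transitive set. Each element of $S$ indexes a nonzero row and a nonzero column of $A_U$. The same then holds for $A_u$, since $U$ begins and ends with $u$. By (H2), for all $p,q\in S$ some short $g$ has $A_g(p,q)=1$. Transitivity now follows from Lemma 8(4), because $T_\varepsilon$ is a permutation matrix.

By Lemma 8(2), a product of blocks corresponds to a word of the same rank. This word begins with $U$. A block on $T_w$ with $|w|\le\ell$ adds at most
$$\ell+|U|+3s^2(2|u|+|U|)=\ell+O(r^7|u|)\tag{4}$$
letters to it.

(a) We have $xT_wy=(x\alpha)A_w(A_U\beta y)$. By (H3), the set $\{T_w:|w|<\ell\}$ is therefore a test set. By Lemma 8(2), $\mathcal T$ contains a matrix of rank one and does not contain zero. Apply Proposition 7(3) and (4).

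(b) The function $f(w)=\|T_w\|$ has the form $\lambda A_w\nu$, and it takes both values $s$ and $0$. So for some letter $a$, the function
$$f(aw)-f(w)=\lambda(A_a-I)A_w\nu$$
is not identically zero. By (H3) it is nonzero for some $|w|<\ell$. One of $f(aw)$ and $f(w)$ then differs from $s$, and it is less than $s$ by Proposition 7(1). Apply Proposition 7(2) and (4). ∎

## 7. The sharp upper bounds

Let $X$ be a finite code with $n$ states. Put $h=3\lceil\log n\rceil+3$, and let $m$ be the number of states of length less than $h$. Let $r\ge1$ be the largest integer such that
$$1+d+\dots+d^{r-1}\le m.$$
Two branches of the tree contain at most $2h$ states of length less than $h$. Since $m\ge2^r-1$, we obtain
$$r-1\le\log_dn,\qquad\ell(X)\le n-m+2h\le n-2^r+2h+1.\tag{5}$$

**Lemma 10.** *Some word $u$ of length $h$ satisfies (H1) and (H2) with this value of $r$.*

*Proof.* Choose $u\in\Sigma^h$ uniformly at random. The expected number of states that are proper suffixes of $u$ is
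$$\sum_{q\in Q,\ |q|<h}d^{-|q|}\le r+1-d^{-r}.$$
The inequality holds because the sum has fewer than $1+d+\dots+d^r$ terms, and it is largest when the words are as short as possible.

Call $u$ *good* if it is not a suffix of any state. This has probability at least $1-nd^{-h}$. Suppose that every good word had at least $r+1$ states among its proper suffixes. Then
$$(r+1)(1-nd^{-h})\le r+1-d^{-r},$$
so $d^h\le(r+1)nd^r\le2dn^3$. But $d^h\ge d\,2^{h-1}\ge4dn^3$. Hence some good word $u$ has at most $r$ states among its proper suffixes.

Every path labelled $u$ uses an edge into $\varepsilon$, since otherwise it would end at a state $pu$. Its endpoint is therefore a proper suffix of $u$. This proves (H1).

If row $p$ of $A_u$ is nonzero, some prefix $v$ of $u$ leads from $p$ to $\varepsilon$. If column $q$ is nonzero, then $|q|<h$. The word $g=vq$ proves (H2). ∎

By Lemma 6, (H3) holds with $\ell=\ell(X)$. Also $r,h=O(\log n)$. If $X$ is maximal and synchronizing, no $A_w$ is zero, and Proposition 9(a) gives
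$$\operatorname{rt}(X)\le(r-1)\,\ell(X)+O(\log^9n).\tag{6}$$
By (5), the right side is at most $(r-1)(n-2^r)+O(\log^9n)$. This completes the proof of **Theorem 1**.

Using $\ell(X)<2k$ and $r-1\le\log_dn$ in (6) gives the first inequality of **Theorem 2**. For $k\ge\log^8n$ this bound is $O(k\log n)$, which matches Section 3.

If $X$ is incomplete, Proposition 9(b) and (5) give
$$\operatorname{unc}(X)\le r(n-2^r)+O(\log^9n).$$
This completes the proof of **Theorem 3**.

It remains to estimate $F$ and $F^+$. Write $r=\log n-\log\log n+j$, so that $2^r=2^jn/\log n$. Choosing $-1<j\le0$ gives $F(n)\ge n\log n-n\log\log n-O(n)$. In the other direction,
$$r(n-2^r)=n\log n-n\log\log n+(jn-r2^r).$$
The last term is negative for $j\le0$. For $j>0$ and $n\ge16$ we have $r\ge\frac12\log n$, so that term is at most $(j-2^{j-1})n\le n$. Since $F\le F^+$ for $n\ge 2$, both functions have the stated expansion.

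## 8. The quadratic bound for all finite maximal codes

We prove the second inequality of Theorem 2. Let $X$ be maximal and synchronizing. The case $k=1$ is trivial, so assume $k\ge2$.

Fix a letter $a$. The word $a^{2k}$ labels a path, and that path visits $\varepsilon$ at least twice. So $a^s\in X$ for some $s\le k$. This $s$ is unique because $X$ is a code. The only cycle of $a$-edges is thus $Z=\{\varepsilon,a,\dots,a^{s-1}\}$, and a path of $a$-edges that leaves $Z$ never returns to it. Hence $(A_a^j)_{Z,Z}$ is a permutation matrix, and $\operatorname{rank}A_a^j\ge s$ for every $j$.

Put $U=a^{2k-s-1}$. A path labelled $U$ visits $\varepsilon$ by time $k-1$, so at time $k-1$ it is at some state $a^j$. If $j\ge s$, the remaining $k-s$ letters would lead to a state of length at least $k$, which is impossible. So every path labelled $U$ is in $Z$ at time $k-1$, and $\operatorname{rank}A_U\le s$.

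Lemma 8 therefore applies to $U$. The set $S$ has $s$ elements, each on a closed path of $a$-edges, so $S=Z$.

Put $\rho=\alpha A_a\beta$. Since $A_a$ commutes with $E=\beta\alpha$, we have $\alpha A_a=\rho\alpha$ and $A_a\beta=\beta\rho$. It follows that
$$T_{a^jw}=\rho^jT_w,\qquad T_{wa^j}=T_w\rho^j,\qquad T_\varepsilon=\rho^{|U|}.$$
In particular $\rho$ is invertible. By Lemma 8(3), $T_a=\rho T_\varepsilon$ is a permutation matrix, and hence so is $\rho$. As $\rho\ge(A_a)_{Z,Z}$, it is the cyclic shift of $Z$.

Thus $\Gamma=\{T_{a^j}:j\ge0\}=\{I,\rho,\dots,\rho^{s-1}\}$ is a transitive set. By Lemma 6, $\Delta=\{T_w:|w|\le2k-2\}$ is a test set. Every block on a member of $\Delta$ equals a single matrix $T_v$ with $|v|\le(s-1)+(2k-2)$. Proposition 7(3) and Lemma 8(2) give
$$\operatorname{rt}(X)\le|U|+(s-1)(s+2k-3+|U|)=2k-s-1+(s-1)(4k-4).$$
This increases with $s$, and at $s=k$ it equals $(k-1)(4k-3)$. The proof of **Theorem 2** is complete. ∎

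## 9. Non-maximal prefix codes

We prove **Theorem 4**. For a prefix code the automaton is deterministic but possibly partial, and $\operatorname{rank}A_w=|Q\cdot w|$.

If $|X|=1$, the automaton is a single cycle. A word of nonzero rank and length at least $n$ then has the same rank as its prefix of length $n$, so $\operatorname{rt}(X)\le n$. Assume from now on that $|X|\ge2$.

Following [1], call two states *equivalent* if the same words can be read from them. By Moore's partition refinement, two inequivalent states are distinguished by a word of length at most $n$. The quotient $\mathcal H$ is a strongly connected partial deterministic automaton. Let it have $c$ classes, and let $C$ be a smallest class. Then $c\,|C|\le n$.

**Step 1: moving into $C$.** Start with the word given by Fact B. While its image contains two inequivalent states, append a word that distinguishes them. Each time, the image shrinks and stays nonempty. Once the image lies in one class, append a word of length less than $n$ that leads to $C$. We obtain a word of length $O(n\log n)$ whose image is a nonempty subset of $C$.

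**Step 2: synchronizing $C$.** Let $\mathcal L$ be the monoid of labels of closed paths at $C$ in $\mathcal H$. These words act on $C$ as total maps. We apply Proposition 9(a) to the morphism $w\mapsto(A_w)_{C,C}$ on $\mathcal L$.

None of these matrices is zero. Some have rank one, because a word of rank one can be extended on both sides to a word of $\mathcal L$. For $w\notin\mathcal L$ we have $(A_w)_{C,C}=0$, so Lemma 6 gives (H3) with $\ell=n$. It remains to find $u$.

Since $|X|\ge2$, some class has two outgoing edges. Follow a shortest path from $C$ to that class, take one of the two edges, and return to $C$ by a shortest path. This gives two distinct first-return loops $x,y$ at $C$. Each has length less than $2c$ and visits each class at most twice.

For $q\in C$, consider the path labelled $q$ in $\mathcal H$ that starts at the class of $\varepsilon$. It splits uniquely into a *head*, which ends at its first visit to $C$, and a sequence $\sigma(q)$ of first-return loops at $C$.

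Put $h=\lceil\log|C|\rceil+1$. Since $2^h>|C|$, some sequence $\omega\in\{x,y\}^h$ is not a suffix of any $\sigma(q)$. Let $u\in\mathcal L$ be its label, so that $|u|\le2ch$.

Every run on $u$ from a state $p\in C$ uses an edge into $\varepsilon$. Otherwise $pu\in C$ and $\sigma(pu)=\sigma(p)\,\omega$, contrary to the choice of $\omega$. As in Lemma 10, this gives (H2). The connecting word lies in $\mathcal L$ because it joins two states of $C$.

If such a run ends at $q$, then the path of $q$ in $\mathcal H$ is a terminal segment of the path $\omega$. So $\sigma(q)$ is one of the $h$ proper suffixes of $\omega$. The head of $q$ is a terminal segment of $x$ or $y$ that starts at the class of $\varepsilon$, and there are at most four such segments. Hence (H1) holds with $r=4h$.

Proposition 9(a) now gives a word that maps $C$ to a single state and has length at most $4hn+O(h^9c)$. Here $h=O(\log n)$ and $h^9c=O(|C|\,c)=O(n)$. Appending this word to the word from Step 1 gives a word of rank one and length $O(n\log n)$. ∎

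## 10. Remaining questions

For a fixed alphabet of size $d\ge3$, consider the worst reset threshold of a maximal code with at most $n$ states. Proposition 5 and (6) place it between $(1-o(1))\,n\log_dn/(d-1)$ and $(1+o(1))\,n\log_dn$. We do not determine the constant.

We also do not know whether the bound $O(k\log n)$ holds in the range $\log n\ll k\ll\log^8n$. The question in [7] of whether $2(k-1)^2-1$ is the exact bound in terms of height alone remains open.
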